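\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Obs}[Thm]{Observation}
\newtheorem{Remark}[Thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Takamizo's theorem on\\ beta-expansions of natural numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t\geq 2$ be an integer and let $\beta>1$ satisfy $\beta^3-2t\beta^2+2t\beta-t=0$. Takamizo proved that all natural numbers have finite beta-expansions in this base, although the positive finiteness property fails. We give a short, self-contained proof. Exactly one element of $\Z[\beta]\cap[0,1)$ has an infinite expansion, and the sign of its $\beta^2$-coefficient prevents it from being the $\beta$-fractional part of a natural number.
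\end{abstract}

\section{Introduction}

In an integer base, natural numbers have terminating expansions, and so do sums of numbers with terminating expansions. In a real base either statement can fail. This paper concerns a family of bases for which the first is true and the second is false.

We begin with the notation. Given $\beta>1$, let $T(x)=\beta x-\lfloor\beta x\rfloor$ on $[0,1)$. For $x\geq0$, let $L$ be the least element of $\N_0=\{0,1,2,\dots\}$ with $x<\beta^L$. The \emph{beta-expansion} of $x$ is
\[
x=\sum_{n=1}^{\infty}c_n\beta^{L-n},\qquad c_n=\lfloor\beta T^{n-1}(\beta^{-L}x)\rfloor\in\N_0,
\]
and the \emph{$\beta$-fractional part} of $x$ is
\begin{equation}\label{eq:frac}
\{x\}_\beta:=T^L(\beta^{-L}x)=x-\sum_{n=1}^{L}c_n\beta^{L-n}\in[0,1).
\end{equation}
We write $x\in\Fin(\beta)$ if $c_n=0$ for all large $n$, or equivalently if $T^n(\{x\}_\beta)=0$ for some $n$. Frougny and Solomyak \cite{FS} considered three properties, each of which implies the one above it:
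\[
\begin{array}{ll}
\text{(F$_1$)} & \N_0\subset\Fin(\beta),\\
\text{(PF)} & \N_0[1/\beta]\subset\Fin(\beta),\\
\text{(F)} & \Z[1/\beta]\cap[0,\infty)\subset\Fin(\beta).
\end{array}
\]

Sufficient conditions for (F) are given in \cite{FS,H}, and Akiyama \cite{A} determined the bases that have (PF) but not (F). Takamizo \cite{T} separated (F$_1$) from (PF). Later, Carvalho and Moreira \cite{CM} found more bases separating them among the roots of $X^3-(n+1)X^2+nX-n$, by an analysis of carries and a contraction argument. Our aim is a simpler proof of the main result of \cite{T}.

\begin{Thm}[{\cite[Theorem 1.2]{T}}]\label{main}
For every integer $t\geq2$, the root $\beta>1$ of
\[
f(X)=X^3-2tX^2+2tX-t
\]
has property {\rm(F$_1$)} and does not have property {\rm(PF)}.
\end{Thm}

The only earlier proof known to us is the one in \cite{T}. It describes $\{x+1\}_\beta-\{x\}_\beta$ by normalizing digit strings, derives a general criterion for (F$_1$), and verifies the criterion on a graph with $27$ vertices. The failure of (PF) is deduced from \cite{A}. Here the normalization is replaced by the fact that the powers of $\beta$ have nonnegative $\beta^2$-coefficients. The criterion and the graph are replaced by one linear inequality and one orbit of six steps. No outside result is needed.

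Several ingredients come from earlier work. The coding of $T$ by integer sequences is the shift radix system of \cite{H,ABBPT}, and bounding the cycles of such a system by linear inequalities is an established method (see \cite{ABPT,PTW}). The orbit \eqref{eq:orbit} below, and the fact that the fixed point $(1,1)$ has no other preimage, appear in \cite{T}. A sign restriction is also used there, obtained through the normalization. What we add is the uniform bound in Lemma \ref{lower}, which controls all orbits at once, and the direct route to the sign in Observation \ref{sign}.

Section \ref{sec:pre} collects elementary facts about $\beta$. In Section \ref{sec:inf} we find all infinite expansions in $\Z[\beta]\cap[0,1)$, and in Section \ref{sec:main} we deduce Theorem \ref{main}. The Appendix checks a few inequalities.

\section{Preliminary}\label{sec:pre}

From now on $t$, $f$ and $\beta$ are as in Theorem \ref{main}. Put
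\[
a:=2t-\beta=2t\beta^{-1}-t\beta^{-2},\qquad b:=t\beta^{-1}=\beta^2-2t\beta+2t,\qquad \eps:=2b-a^2,
\]
so that $f(X)=(X-\beta)(X^2-aX+b)$.

\begin{Remark}\label{ineq}
The polynomial $f$ is irreducible over $\mathbb{Q}$, and
\[
\beta>2,\qquad \tfrac12<b<\tfrac57,\qquad 1<a<2b,\qquad 0<a-b<\tfrac12,\qquad 0<\eps<\tfrac14 .
\]
\end{Remark}

The proof is in the Appendix. In particular $1,\beta,\beta^2$ is a $\Z$-basis of $\Z[\beta]$, and we may define
\[
\varphi:\Z[\beta]\to\Z,\qquad \varphi(k_0+k_1\beta+k_2\beta^2)=k_2 .
\]

\begin{Obs}\label{sign}
$\varphi(\beta^n)\geq0$ for all $n\in\N_0$.
\end{Obs}

\begin{proof}
The sequence $u_n=\varphi(\beta^n)$ begins with $0,0,1$. If $u_n\geq0$ and $u_{n+2}\geq2u_{n+1}\geq0$, then
\[
u_{n+3}=2t(u_{n+2}-u_{n+1})+tu_n\geq tu_{n+2}\geq2u_{n+2}.
\]
By induction, $u_{n+1}\geq 2u_n\geq0$ for all $n$.
\end{proof}

The same map gives the shift radix coding of $T$.

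\begin{Obs}\label{code}
Let $x\in\Z[\beta]\cap[0,1)$ and $s_n:=\varphi(T^n(x))$. Then
\[
T^n(x)=s_{n+2}-as_{n+1}+bs_n\qquad(n\in\N_0).
\]
\end{Obs}

\begin{proof}
We have $\varphi(\beta^3)=2t$ and $\varphi(\beta^4)=4t^2-2t$. So the additive map
\[
y\mapsto\varphi(\beta^2y)-a\varphi(\beta y)+b\varphi(y)
\]
sends $1$ to $1$, $\beta$ to $2t-a=\beta$, and $\beta^2$ to $2t\beta-2t+b=\beta^2$. Hence it is the identity on $\Z[\beta]$. Apply it to $y=T^n(x)$. Since $\beta y-T(y)\in\Z$ and $\beta^2y-T^2(y)\in\Z+\Z\beta$, we have $\varphi(\beta y)=s_{n+1}$ and $\varphi(\beta^2y)=s_{n+2}$.
\end{proof}

\section{Infinite Expansions in $\Z[\beta]\cap[0,1)$}\label{sec:inf}

Let $p:=1-a+b\in\Z[\beta]\cap(0,1)$. The goal of this section is the following.

\begin{Thm}\label{unique}
The number $p$ is the only element of $\Z[\beta]\cap[0,1)$ outside $\Fin(\beta)$.
\end{Thm}

\subsection{Shift radix system}

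In this subsection $(s_n)_{n\geq0}$ is any sequence of integers such that
\begin{equation}\label{eq:srs}
e_n:=s_{n+2}-as_{n+1}+bs_n\in[0,1),\quad\text{that is,}\quad s_{n+2}=\lceil as_{n+1}-bs_n\rceil
\end{equation}
for all $n$. We use Remark \ref{ineq} freely.

\begin{Lem}\label{lower}
The sequence $(s_n)$ is bounded and $\liminf s_n\geq-1$.
\end{Lem}

\begin{proof}
In the combination $e_{n+2}+ae_{n+1}+(b-\eps)e_n$, whose weights are positive, the terms $s_{n+3}$ and $s_{n+2}$ cancel. This gives
\begin{equation}\label{eq:key}
0\leq s_{n+4}+a\eps\,s_{n+1}+b(b-\eps)\,s_n<A:=1+a+b-\eps .
\end{equation}
The coefficients of $s_{n+1}$ and $s_n$ are positive, and their sum is $c:=b^2+(a-b)\eps<b^2+\eps/2$. Therefore
\[
c<\tfrac{25}{49}+\tfrac18<\tfrac23,\qquad
A+2c<1+a+b+2b^2<\tfrac32+2b+2b^2<\tfrac{387}{98}<4 .
\]
By \eqref{eq:key}, $|s_{n+4}|\leq4+\frac23\max\{|s_n|,|s_{n+1}|\}$, so $|s_n|\leq\max\{12,|s_0|,\dots,|s_3|\}$ for all $n$.

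Let $m=\liminf s_n$ and $M=\limsup s_n$. These are integers, each is attained infinitely often, and $m\leq s_n\leq M$ for large $n$. Applying \eqref{eq:key} to a large $n$ with $s_{n+4}=M$, and to one with $s_{n+4}=m$, we obtain
\[
M<A-cm\qquad\text{and}\qquad -m\leq cM .
\]
Suppose that $k:=-m\geq2$. The first inequality gives $M<(A+2c)+c(k-2)<k+2$, so $M\leq k+1$. The second then gives $k<\frac23(k+1)$, that is, $k<2$. This is a contradiction.
\end{proof}

\begin{Lem}\label{dichotomy}
Either $s_n=0$ for all large $n$, or $s_n=1$ for all $n\geq0$.
\end{Lem}

\begin{proof}
By Lemma \ref{lower}, $m=\liminf s_n$ is an integer and $m\geq-1$. There are arbitrarily large $n$ with $s_{n+1}=m$ and $s_n,s_{n+2}\geq m$. For such $n$, \eqref{eq:srs} gives
\begin{equation}\label{eq:min}
m\leq s_{n+2}\leq\lceil(a-b)m\rceil .
\end{equation}
Since $0<a-b<\frac12$, this excludes $m\geq2$.

\emph{Case $m=0$.} By \eqref{eq:min}, $s_{n+1}=s_{n+2}=0$, so all later terms vanish.

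\emph{Case $m=1$.} By \eqref{eq:min}, $s_{n+1}=s_{n+2}=1$. Whenever $s_{j+1}=s_{j+2}=1$, we have $0<a-bs_j\leq1$, and $1<a<2b$ forces $s_j=1$. Hence $s_0=\dots=s_{n+2}=1$. As $n$ is arbitrarily large, all terms equal $1$.

\emph{Case $m=-1$.} By \eqref{eq:min}, $s_{n+2}\in\{-1,0\}$, and if $s_{n+2}=-1$, then $s_{n+3}=\lceil b-a\rceil=0$. Thus $-1,0$ occur as consecutive terms. The next six terms are
\begin{equation}\label{eq:orbit}
\lceil b\rceil=1,\quad\lceil a\rceil=2,\quad\lceil2a-b\rceil=2,\quad\lceil2a-2b\rceil=1,\quad\lceil a-2b\rceil=0,\quad\lceil-b\rceil=0 .
\end{equation}
All later terms vanish, so this case does not occur.
\end{proof}

\subsection{Proof of Theorem \ref{unique}}

\begin{proof}[Proof of Theorem \ref{unique}]
From $(1-\beta)p=f(1)=1-t$ we get $\beta p=(t-1)+p$. Thus $T(p)=p\neq0$ and $p\notin\Fin(\beta)$.

Conversely, let $x\in\Z[\beta]\cap[0,1)$ lie outside $\Fin(\beta)$. By Observation \ref{code}, the integers $s_n=\varphi(T^n(x))$ satisfy \eqref{eq:srs} with $e_n=T^n(x)\neq0$, so they are not eventually zero. By Lemma \ref{dichotomy} they all equal $1$. Hence $x=e_0=1-a+b=p$.
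\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N\in\N_0$. By \eqref{eq:frac} and Observation \ref{sign}, we have $\{N\}_\beta\in\Z[\beta]\cap[0,1)$ and
\[
\varphi(\{N\}_\beta)=-\sum_{n=1}^{L}c_n\varphi(\beta^{L-n})\leq0 .
\]
But $\varphi(p)=\varphi(b)=1$. So $\{N\}_\beta\neq p$, and $N\in\Fin(\beta)$ by Theorem \ref{unique}. This proves (F$_1$).

To disprove (PF), consider
\[
y:=(2t-1)+(t-1)\beta^{-1}+t\beta^{-4}\in\N_0[1/\beta].
\]
Since $\beta+p=2t+1-2a+b=2t+1-3t\beta^{-1}+2t\beta^{-2}$, we have
\[
\beta+p-y=2-(4t-1)\beta^{-1}+2t\beta^{-2}-t\beta^{-4}=(2+\beta^{-1})\beta^{-3}f(\beta)=0 .
\]
Thus $\beta<y=\beta+p<\beta^2$, and
\[
\{y\}_\beta=T^2(\beta^{-1}+p\beta^{-2})=T(p\beta^{-1})=p .
\]
Hence $y\notin\Fin(\beta)$.
\end{proof}

\section*{Appendix: Proof of Remark \ref{ineq}}

\begin{proof}[Proof of Remark \ref{ineq}]
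Put $w=1-\beta^{-1}\in(0,1)$. Dividing $f(\beta)=0$ by $\beta^2$ gives $\beta=t(1+w^2)$, so
\[
b=\frac1{1+w^2},\qquad a=\frac{1+w}{1+w^2},\qquad a-b=\frac{w}{1+w^2},\qquad
\eps=\frac{(1-w)^2}{(1+w^2)^2}=\frac{b^2}{\beta^2}.
\]
These formulas show that $\frac12<b<1<a<2b$, that $0<a-b<\frac12$, and that $\eps>0$. In particular $a^2<4b$, so $\beta$ is the only real root of $f$. As $1<a<2$, the root $\beta=2t-a$ is not an integer. So the monic cubic $f$ has no rational root and is irreducible.

Finally, $f(\frac{11}4)=(1331-680t)/64<0$, whence $\beta>\frac{11}4$. This gives $\eps<\frac14$ and $w>\frac7{11}$, and so $b<\frac{121}{170}<\frac57$.
\end{proof}

\end{document}
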